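\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\mcg}{MCG}
\DeclareMathOperator{\pmcg}{PMCG}
\newcommand{\ccmcg}[1]{\overline{\mcg_c(#1)}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sph}{\widehat{\mathbb{C}}}
\newcommand{\ssm}{\smallsetminus}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{qst}[thmintro]{Question}

\title{A Dehn--Lickorish theorem for quasiconformal big mapping classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We identify the group generated by the multitwists of an infinite-type surface of finite genus or with finitely many ends: it is the group generated by those limits of compactly supported mapping classes that are quasiconformal for some complex structure. For these surfaces this answers a question of Domat, Fanoni and Hensel. The proof rests on two uniform bounds. A $K$-quasiconformal map of any Loch Ness monster is a product of $O(1+\log K)$ multitwists, and a pure braid of bounded stretch factor is a product of boundedly many multitwists, however many strands it has.
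\end{abstract}
\maketitle

\section{Introduction}

By the work of Dehn \cite{dehn} and Lickorish \cite{lickorish}, Dehn twists generate the pure mapping class group of a surface of finite type. On a surface $S$ of infinite type they only generate the countable group $\mcg_c(S)$ of compactly supported classes. Its closure $\ccmcg{S}$ is much larger: Patel and Vlamis \cite{pv} showed that it is the whole pure mapping class group when $S$ has at most one nonplanar end.

One gets further by twisting about infinitely many disjoint, non-accumulating curves at once. Let $\M(S)$ be the group generated by these \emph{multitwists}. Domat, Fanoni and Hensel \cite{dfh} proved that $\M(S)$ is always a proper subgroup of $\ccmcg{S}$, and asked which subgroup it is.

The purpose of this paper is to give an answer in terms of conformal geometry. Call a mapping class \emph{quasiconformal} if it has a quasiconformal representative for some complex structure on $S$, which may depend on the class. Such classes were studied by Basmajian and Chandran \cite{bc}, who also constructed classes that are never quasiconformal. In finite type every class is quasiconformal, so the Dehn--Lickorish theorem can be read as a statement about quasiconformal maps. In that form it remains true.

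\begin{thmintro}\label{thm:main}
Let $S$ be an infinite-type surface whose nonplanar ends are all isolated in the space of ends, for instance a surface of finite genus or with finitely many ends. Then every quasiconformal element of $\ccmcg{S}$ is a finite product of multitwists, and $\M(S)$ is exactly the group generated by these elements.
\end{thmintro}

Nothing is assumed about the geometry of the complex structure. We deduce Theorem \ref{thm:main} from quantitative statements about the \emph{multitwist length} $\|f\|$, the least number of multitwists with product $f$. The first concerns the Loch Ness monster $L$, the one-ended surface of infinite genus, for which $\ccmcg{L}=\mcg(L)$.

\begin{thmintro}\label{thm:lnm}
There is a universal constant $C$ such that $\|f\|\leq C(1+\log K)$ whenever $f\in\mcg(L)$ is $K$-quasiconformal for some complex structure.
\end{thmintro}

So $\M(L)$ contains the quasiconformal mapping class group of every Riemann surface homeomorphic to $L$. Finite-order classes, being conformal \cite{accl}, are products of at most $C$ multitwists regardless of their order. In the other direction, Theorem \ref{thm:lnm} and \cite{dfh} show that $\mcg(L)$ is not generated by quasiconformal classes, even if each factor may use its own complex structure.

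The second statement is about surfaces of finite type. The \emph{stretch factor} of a mapping class is the largest stretch factor of its pseudo-Anosov components, and is $1$ if there are none.

\begin{thmintro}\label{thm:braids}
For every $\lambda\geq1$ there is a number $N(\lambda)$ such that every pure mapping class of a finitely punctured sphere with stretch factor at most $\lambda$ is a product of at most $N(\lambda)$ multitwists.
\end{thmintro}

For a fixed number of punctures this follows from the finiteness of the set of pseudo-Anosov conjugacy classes with bounded stretch factor \cite{ivanov}; see \cite{bm} for related comparisons between entropy and quasimorphisms. The point of Theorem \ref{thm:braids} is that $N(\lambda)$ does not depend on the number of punctures. We pass to infinite type through a second description of $\M(S)$, valid in genus zero. For a finite set $F$ of ends of a planar surface, let $\pi_F$ be the homomorphism that fills in all other ends.

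\begin{thmintro}\label{thm:local}
Let $S$ be a planar surface of infinite type and $f\in\pmcg(S)$. Then
\[\sup_F\|\pi_F(f)\|\leq\|f\|\leq 5\sup_F\|\pi_F(f)\|+7.\]
In particular, $f\in\M(S)$ if and only if the supremum is finite.
\end{thmintro}

To prove Theorem \ref{thm:lnm} we deform a metric to its image under $f$ and follow a geodesic ray along the way. Geodesic rays for nearby metrics can intersect in a complicated pattern, but the pattern is always a separable permutation, and this lets us move one ray to the other with $36$ multitwists. The link between small distortion and separable permutations appears in \cite{mmmr}. To handle the stabilizer of a ray we use fragmentation, as in Dickmann's work \cite{dickmann}, and a displacement trick in the style of Burago, Ivanov and Polterovich \cite{bip}.

To prove Theorem \ref{thm:braids} we comb the braid, in the spirit of Artin, along a nested family of short curves. Each step of the combing is local, so most steps can be done simultaneously. The family is chosen so that the braid is trivial on each complementary piece, which we check using an observation of Brown and Kister \cite{bk}.

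The first argument needs a single end and the second needs forgetful maps, and we have not been able to combine them at a non-isolated nonplanar end.

\begin{qst}
Does Theorem \ref{thm:main} hold for all surfaces, for example for the blooming Cantor tree?
\end{qst}

\begin{qst}
Does Theorem \ref{thm:braids} hold for closed surfaces, with a bound independent of the genus?
\end{qst}

\section{Preliminaries}

Surfaces are connected, oriented and second countable, and only subsurfaces have boundary. Homeomorphisms preserve orientation. We use freely the classification of surfaces \cite{richards} and the standard facts on mapping class groups in \cite{fm}. The geometric intersection number is denoted by $i$, and the Dehn twist about $\gamma$ by $\tau_\gamma$.

A \emph{multitwist} is the class of a homeomorphism supported on a locally finite union of disjoint closed annuli. After discarding inessential annuli and merging parallel ones, this is the definition of \cite{dfh}. The length $\|\cdot\|$, which is infinite outside $\M(S)$, is subadditive and invariant under inversion and conjugation. If $f$ is supported in a compact subsurface $Y$, we write $\|f\|_Y$ for its length in the mapping class group of $Y$ relative to $\partial Y$. This is finite by the Dehn--Lickorish theorem. If the $Y_k$ form a locally finite family with disjoint interiors and $f_k$ is supported in $Y_k$, then
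\begin{equation}\label{eq:sup}
\Big\|\prod_k f_k\Big\|\leq\sup_k\|f_k\|_{Y_k}.
\end{equation}

Let $f$ be a $K$-quasiconformal homeomorphism between Riemann surfaces with their complete hyperbolic metrics. Besides the collar lemma \cite{buser}, we need three facts.
\begin{enumerate}
\item[(Q1)] The geodesic length of $f(\gamma)$ is at most $K$ times that of $\gamma$, for every closed curve $\gamma$ \cite{wolpert}.
\item[(Q2)] The distance $d(f(x),f(y))$ is bounded in terms of $K$ and $d(x,y)$ \cite{lv}.
\item[(Q3)] The map $f$ is homotopic to a $\Lambda$-bi-Lipschitz diffeomorphism, where $\log\Lambda\leq C_0(1+\log K)$ and $C_0$ is universal.
\end{enumerate}
For $K\leq2$, the diffeomorphism in (Q3) is given by the Douady--Earle extension \cite{de}. The general case follows by writing $f$ as a composition of $\lceil\log_2K\rceil$ maps that are $2$-quasiconformal.

\section{Proof of Theorem \ref{thm:lnm}}

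A \emph{block} is a compact surface with exactly one boundary component. A \emph{ray} is a properly embedded, piecewise smooth copy of $[0,\infty)$ in $L$. We first bound the length of a mapping class that preserves a ray.

\begin{lemma}\label{lem:swap}
There is a universal constant $n_0$ with the following property. If a block $W$ of genus $2g$ contains disjoint blocks $B,B'$ of genus $g\geq1$ in its interior, then some homeomorphism $\sigma$ with $\|\sigma\|_W\leq n_0$ exchanges $B$ and $B'$.
\end{lemma}

\begin{proof}
Realize $W$ as the disk $|z|\leq g+1$ with small handles attached at $\pm1,\dots,\pm g$, in such a way that $z\mapsto-z$ extends to an involution. Let $B$ and $B'$ be symmetric thin neighborhoods of $[1,g]$ and $[-g,-1]$ with their handles. Let $\sigma$ be the involution, modified on $|z|\geq g+\frac12$ to be the identity on $\partial W$.

The invariant circles of radii $\frac12,\frac32,\dots,g+\frac12$ cut $W$ into a disk, an annulus and $g$ copies of a surface of genus two. Isotope $\sigma$ in the same way near each circle so that it fixes the circle pointwise. It then induces the same mapping class on each of the $g$ copies, and this class does not depend on $g$. Now apply \eqref{eq:sup} in $W$.
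\end{proof}

\begin{lemma}\label{lem:blocks}
If $h$ is supported on a locally finite union of blocks $B_k\subset L$ with disjoint interiors, then $\|h\|\leq 8n_0+2$.
\end{lemma}

\begin{proof}
After an isotopy, the blocks are disjoint and of positive genus. By treating even and odd $k$ separately, it suffices to prove the bound $4n_0+1$ when the complement of the blocks has infinite genus. Collapsing each $B_k$ to a point then gives a Loch Ness monster with a closed discrete sequence of marked points. By the classification of surfaces, any two such sequences of the same length differ by a homeomorphism. So there is a locally finite family of disjoint blocks $W_k\supset B_k$ for which the genera of the $W_k\ssm B_k$ are any numbers we like. By \eqref{eq:sup} we can work in one $W=W_k$ at a time.

Write $h|_{B_k}=t_1\cdots t_m$, where the $t_j$ are powers of Dehn twists. Take $W$ to be a disk with a row of $m+1$ copies $B^0=B_k,B^1,\dots,B^m$ of $B_k$ attached. By Lemma \ref{lem:swap} we can exchange the pairs $(B^0,B^1),(B^2,B^3),\dots$ simultaneously with $n_0$ multitwists, and likewise the pairs $(B^1,B^2),(B^3,B^4),\dots$. The composition $\sigma$ permutes the $m+1$ copies cyclically, and $\|\sigma\|_W\leq2n_0$. Put
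\[u=\prod_{j=0}^{m-1}\sigma^j(t_{j+1}\cdots t_m)\sigma^{-j},\qquad \tau=\prod_{j=1}^m\sigma^jt_j\sigma^{-j}.\]
In each product the factors have disjoint supports, so $\tau$ is a multitwist. Comparing both sides on each copy gives $\sigma u\sigma^{-1}u^{-1}=(t_1\cdots t_m)^{-1}\tau$. Hence $\|t_1\cdots t_m\|_W\leq1+2\|\sigma\|_W$.
\end{proof}

A block is \emph{adapted} to a ray $a$ if it contains the origin of $a$ in its interior and its boundary meets $a$ once, transversely. Every compact set lies in such a block. Indeed, enlarge the set to a block $\Sigma$ containing the origin, add the part of $a$ up to its last visit to $\Sigma$, take a regular neighborhood and fill in the relatively compact complementary components. The rest of $L$ is connected, and the remaining part of $a$ does not separate it, because its two sides are joined along a boundary circle. We can therefore merge the boundary circles by bands that avoid $a$.

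\begin{lemma}\label{lem:stabilizer}
If a homeomorphism $h$ of $L$ preserves a ray $a$, then $\|h\|\leq16n_0+4$.
\end{lemma}

\begin{proof}
After an isotopy, $h$ is the identity near $a$. Exhaust $L$ by adapted blocks $\Sigma_n$ with $\Sigma_n\cup h^{\pm1}(\Sigma_n)\subset\operatorname{int}\Sigma_{n+1}$. Remove a thin open neighborhood of $a$ on which $h$ is the identity. What is left of $\partial\Sigma_n$ is an arc $s_n$, and the region between any two of these arcs is a block.

In the block between $s_{2k-1}$ and $s_{2k+1}$, the arcs $s_{2k}$ and $h(s_{2k})$ have the same endpoints and cut off the same genus on the side of $s_{2k-1}$. So some homeomorphism supported in this block agrees with $h$ on $s_{2k}$. Let $h_1$ be the product of these homeomorphisms. Then $h_1^{-1}h$ fixes every $s_{2k}$ pointwise, and Lemma \ref{lem:blocks} applies to both $h_1$ and $h_1^{-1}h$.
\end{proof}

For rays $a$ and $b$, let $\rho(a,b)$ be the infimum of $\|h\|$ over all homeomorphisms with $h(a)=b$. The function $\rho$ is symmetric and satisfies the triangle inequality. Rays that agree outside a compact set are ambient isotopic, so initial segments do not affect $\rho$.

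Let $G\subset L$ be a properly embedded, locally finite, piecewise smooth graph. Two rays in $G$ are \emph{concordant} if their common points occur in the same order along both.

\begin{lemma}\label{lem:concordant}
If $a$ and $b$ are concordant, then $\rho(a,b)\leq12$.
\end{lemma}

\begin{proof}
\underline{Case 1:} $a\cap b$ is not compact. We show that $\rho(a,b)\leq6$. Up to initial segments, $b$ is obtained from $a$ by replacing successive subarcs $\alpha_1,\alpha_2,\dots$ with arcs $\beta_1,\beta_2,\dots$ whose interiors miss $a$. We make the odd replacements first and then the even ones. It thus suffices to show $\rho(a,b)\leq3$ when the simple closed curves $c_k=\alpha_k\cup\beta_k$ are pairwise disjoint and miss the origin.

If $a$ arrives at $c_k$ and leaves it on opposite sides, then $a$ and $b$ cross an annulus around $c_k$ in arcs with the same endpoints. These differ by a power of $\tau_{c_k}$. One multitwist makes all such replacements, so we may assume that $a$ arrives and leaves on the same side of each $c_k$.

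Let $\Sigma\subset\Sigma'$ be blocks adapted to $a$. We claim that any set of replacements whose curves lie in $\operatorname{int}\Sigma'\ssm\Sigma$ can be made by one multitwist supported between $\partial\Sigma$ and $\partial\Sigma'$. Renumber these curves as $c_1,\dots,c_n$, in order, and put $\delta_0=\partial\Sigma$. Inductively, let $P_k$ be a thin regular neighborhood of the union of $\delta_{k-1}$, $c_k$ and the subarc of $a$ joining them, taken on the side of $\delta_{k-1}$ into which $a$ continues. This is a pair of pants. It is bounded by $\delta_{k-1}$, a copy of $c_k$ on the side that $a$ does not touch, and a third curve $\delta_k$, which meets $a$ once. Both before and after the replacement, the ray crosses $P_k$ in an arc from $\delta_{k-1}$ to $\delta_k$. Two such arcs with the same endpoints differ by twists about the boundary of $P_k$. The $P_k$ have disjoint interiors, so the claim follows.

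Now exhaust $L$ by nested blocks $\Sigma_n$, adapted to $a$ for odd $n$ and to $b$ for even $n$, so that no $c_k$ meets two of the boundaries. The curves $c_k$ that meet an even boundary miss all odd ones. By the claim, one multitwist makes the corresponding replacements. The resulting ray agrees with $b$ near the even boundaries, so the even blocks are adapted to it. A second multitwist makes all remaining replacements except for the finitely many in $\Sigma_2$, which we may ignore.

\underline{Case 2:} $a\cap b$ is compact. We may assume it is empty. Since $L$ has one end, there is a locally finite sequence of disjoint arcs from $a$ to $b$, with interiors missing $a\cup b$, whose endpoints occur in increasing order on both rays. Consider the ray that switches between $a$ and $b$ along each of these arcs. Case 1 applies to this ray and either of $a$ and $b$.
\end{proof}

Positive edge lengths on $G$ define a path metric on each component. A ray in $G$ is \emph{geodesic} if each of its subarcs is a shortest path in $G$.

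\begin{prop}\label{prop:close}
Let $\ell$ and $\ell'$ be edge lengths on $G$ with $\frac23\ell\leq\ell'\leq\frac32\ell$. If $a$ is geodesic for $\ell$ and $b$ is geodesic for $\ell'$, then $\rho(a,b)\leq36$.
\end{prop}

\begin{proof}
Let $d$ and $d'$ be the two metrics, and let $V$ be the set of common vertices of $a$ and $b$. By Lemma \ref{lem:concordant} we may assume that $V$ is infinite. Suppose $v_1,v_2,v_3,v_4\in V$ occur in this order on $a$. They cannot occur on $b$ in the order $v_2,v_4,v_1,v_3$ or its reverse, since otherwise
\[\tfrac32d(v_2,v_3)\geq d'(v_2,v_3)=d'(v_2,v_4)+d'(v_4,v_1)+d'(v_1,v_3)\geq 2d(v_2,v_3).\]

Form the \emph{inversion graph} on $V$ by joining two points if $a$ and $b$ visit them in opposite orders. It is locally finite, as each point has finitely many predecessors on each ray. The two excluded orders are precisely those that give an induced path on four vertices. So the components have diameter at most two, and are finite. A point lying between two joined points on either ray is joined to one of them. Hence the components are intervals $V_1,V_2,\dots$ of $V$, visited in this order by both rays.

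A finite permutation avoiding the patterns $2413$ and $3142$ is \emph{separable}: if it has at least two elements, it is a direct sum or a skew sum of two shorter permutations \cite{bbl}. Connectedness of the inversion graph excludes a direct sum. So either $V_n$ is a single point, or it splits into nonempty sets $V_n'$ and $V_n''$ such that $a$ visits all of $V_n'$ before $V_n''$ and $b$ visits all of $V_n''$ before $V_n'$.

Let $a_n$ be the subarc of $a$ from its last point in $V_n$ to its first point in $V_{n+1}$, and define $b_n$ in the same way. Let $r$ be the path that runs through $a_1,b_2,a_3,b_4,\dots$, joined by subarcs of $a$. Let $r'$ run through $b_1,a_2,b_3,a_4,\dots$, joined by subarcs of $b$. Each joining arc of $r$ starts at the first point of some $V_n$ on $a$ or ends at the last one, so it follows the direction of $a$. Thus $r$ is a ray concordant with $a$. Similarly, $r'$ is a ray concordant with $b$.

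Suppose $n\geq2$ and $V_n$ is not a single point. One of $r,r'$ arrives along $a_{n-1}$ and leaves along $b_n$. Both of these arcs meet $V_n$ in $V_n'$, so this ray avoids $V_n''$. The other ray arrives along $b_{n-1}$, leaves along $a_n$ and avoids $V_n'$. Apart from initial segments, the only common vertices of $r$ and $r'$ are therefore the one-point sets $V_n$. So $r$ and $r'$ are concordant, and we apply Lemma \ref{lem:concordant} three times.
\end{proof}

By (Q3), Theorem \ref{thm:lnm} is a consequence of the next statement.

\begin{prop}\label{prop:bilip}
If $f$ is a $\Lambda$-bi-Lipschitz diffeomorphism of $L$ for some complete Riemannian metric, then
\[\|f\|\leq36\lceil\log_{3/2}(2\Lambda)\rceil+16n_0+4.\]
\end{prop}

\begin{proof}
By completeness there is a distance-minimizing ray $a$. After a small isotopy, $f$ is $2\Lambda$-bi-Lipschitz and $f(a)$ is transverse to $a$. Subdivide $G=a\cup f(a)$ to make it a locally finite graph. For an edge $e$ and $t\in[0,1]$ put
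\[\ell_t(e)=\operatorname{length}(e)^{1-t}\operatorname{length}(f^{-1}(e))^t.\]
Then $a$ is geodesic for $\ell_0$ and $f(a)$ is geodesic for $\ell_1$. Each $\ell_t$ is comparable to $\ell_0$, so its closed balls are compact, and it has a geodesic ray by K\"onig's lemma.

Let $n=\lceil\log_{3/2}(2\Lambda)\rceil$. Proposition \ref{prop:close} applies to $\ell_{j/n}$ and $\ell_{(j+1)/n}$ for each $j$, so $\rho(a,f(a))\leq36n$. Choose $h$ with $h(a)=f(a)$ and $\|h\|\leq36n$, and apply Lemma \ref{lem:stabilizer} to $h^{-1}f$.
\end{proof}

\section{Proof of Theorem \ref{thm:braids}}

Let $E\subset\Sph$ be a finite set containing $\infty$, with $|E|\geq4$, and let $f\in\pmcg(\Sph\ssm E)$. For any curve $c$, the curves $c$ and $f(c)$ induce the same partition of $E$. So they are either isotopic or intersect essentially. Recall also that pure mapping class groups of punctured spheres are torsion-free, and trivial if there are at most three punctures.

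A \emph{nested family} is a collection $\D$ of closed disks in $\mathbb{C}$, whose boundaries miss $E$ and each other, such that the sets $D\cap E$ are distinct and nonempty, and include $E\ssm\{\infty\}$ and all its one-point subsets. The \emph{children} of $D$ are the maximal disks of $\D$ properly contained in $D$. Each $D$ comes with a \emph{marker} $p_D\in D\cap E$, which must be the marker of one of its children if it has any. We put
\[P_D=\{\infty\}\cup\{p_{D'}: D'\text{ is a child of }D\}.\]

\begin{prop}\label{prop:comb}
Let $\D$ be a nested family with set of boundary curves $\Gamma$, and let $m\geq1$ be an integer. Suppose that
\begin{enumerate}
\item $\pi_{P_D}(f)=1$ for every $D\in\D$;
\item $\sum_{c'\in\Gamma}i(f^{\pm1}(c),c')\leq m$ for every $c\in\Gamma$.
\end{enumerate}
Then $\|f\|$ is bounded in terms of $m$ alone.
\end{prop}

\begin{proof}
Put $f(\Gamma)$ in minimal position with respect to $\Gamma$. For $c\in\Gamma$, let $Z_c=c$ if $f(c)$ is isotopic to $c$. Otherwise let $Z_c$ be the union of $f(c)$ and the curves of $\Gamma$ that it crosses, which include $c$.

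Two of these sets meet only if they contain a common curve of $\Gamma$. By (2), each set contains at most $m$ curves of $\Gamma$, and each curve lies in at most $m+1$ sets. We can therefore color $\Gamma$ with $q=m(m+1)+1$ colors so that distinct curves of the same color have disjoint sets $Z_c$. The \emph{depth} of a disk, or of its boundary, is the number of disks of $\D$ properly containing it. Curves crossed consecutively by $f(c)$ differ in depth by at most one. So if $Z_c$ meets $Z_{c'}$, the depths of $c$ and $c'$ differ by at most $2m$.

List the disks that have children as $D_0,\dots,D_n$, ordered first by depth and then by color. Let $E_j=P_{D_0}\cup\dots\cup P_{D_j}$, so that $E_n=E$. Let $\Sigma_j$ be obtained from $D_0$ by removing the interiors of those children of $D_0,\dots,D_j$ that are not themselves among $D_0,\dots,D_j$. Each complementary disk of $\Sigma_j$ contains exactly one point of $E_j$, so $\Sph\ssm E_j$ deformation retracts to $\Sigma_j$.

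We construct classes $g_j\in\pmcg(\Sph\ssm E)$ supported in $\Sigma_j$ with $\pi_{E_j}(g_j)=\pi_{E_j}(f)$. By (1) we can take $g_0=1$. Given $g_{j-1}$, put $c=\partial D_j$ and $w=\pi_{E_j}(fg_{j-1}^{-1})$, and work in $\Sph\ssm E_j$. Let $\pi_{\rm in}$ and $\pi_{\rm out}$ be the forgetful maps that retain only $P_{D_j}$ and $E_{j-1}$, respectively. They collapse one side of $c$ or the other to a single puncture. In particular, on the stabilizer of $c$ their common kernel is $\langle\tau_c\rangle$. Since $g_{j-1}$ is the identity on $D_j$, condition (1) and the inductive hypothesis give
\[w(c)=f(c),\qquad \pi_{\rm in}(w)=1,\qquad\pi_{\rm out}(w)=1.\]

If $w$ fixes $c$, then $w$ is a power of $\tau_c$. Otherwise, let $W$ be the subsurface filled by $c$ and $w(c)$. Every curve in $W$ is homotopic into $c\cup f(c)$. Each complementary disk of $W$ contains a puncture, so $c$ and $w(c)$ induce the same partition of the components of $\partial W$. Hence $v(c)=w(c)$ for some $v$ supported in $W$. As $i(c,w(c))\leq m$, there are finitely many triples $(W,c,w(c))$ up to homeomorphism. So we may take $v$ to be a product of at most $b=b(m)$ twists $\tau_\gamma^{\pm1}$ with $\gamma\subset W$.

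In $\Sph\ssm P_{D_j}$, each such $\gamma$ is isotopic to a simple closed curve $\gamma'\subset D_j$. The retraction of $\Sph\ssm P_{D_j}$ onto $D_j\ssm E_j$ that sends the outside of $D_j$ to $c$ maps $c\cup f(c)$ into itself. So $\gamma'$ is homotopic into $c\cup f(c)$ within $\Sph\ssm E_j$. Replacing each $\gamma$ by $\gamma'$ turns $v$ into an element $v'$ that fixes $c$ and satisfies $\pi_{\rm in}(v')=\pi_{\rm in}(v)$ and $\pi_{\rm out}(v')=1$. Define $v''$ in the same way with the two sides exchanged. Then $v^{-1}wv'v''$ fixes $c$ and lies in both kernels, so it is a power of $\tau_c$.

We have written $w$ as a product of at most $3b+1$ powers of twists. Isotope the twisting curves into $\Sigma_j$, let $u_j$ be the corresponding product in $\pmcg(\Sph\ssm E)$, and set $g_j=u_jg_{j-1}$. Either the only twisting curve is $c$, or all of them are homotopic into $c\cup f(c)$, which the retraction onto $\Sigma_j$ maps into $Z_c$. In both cases the twisting curves of $u_j$ are homotopic into $Z_c$ within $\Sph\ssm E$.

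It follows that $f=u_n\cdots u_1$, and that twisting curves of $u_j$ and $u_k$ have intersection number zero whenever $Z_{\partial D_j}\cap Z_{\partial D_k}=\emptyset$. The product of all $u_j$ of a given depth and color therefore has length at most $3b+1$. Let $U_k$ be the ordered product of the $u_j$ with depth in $[2mk,2m(k+1))$. It is a product of at most $2mq(3b+1)$ multitwists, and $f=\cdots U_2U_1U_0$.

If $|k-l|\geq2$, the twisting curves of $U_k$ are disjoint from those of $U_l$, so these elements commute. For a finite sequence of group elements in which non-consecutive terms commute, the products in all possible orders are conjugate. This is the argument for the conjugacy of Coxeter elements \cite[Ch.~V, \S6.1, Lemma 1]{bourbaki}. So $f$ is conjugate to $(U_0U_2\cdots)(U_1U_3\cdots)$, and $\|f\|\leq4mq(3b+1)$.
\end{proof}

Suppose now that $f$ is pseudo-Anosov with stretch factor at most $\lambda$. Until the end of the section, \emph{bounded} means bounded in terms of $\lambda$. By taking a point on the Teichm\"uller axis \cite{bers}, we may choose $E$ so that $f$ is a $K$-quasiconformal homeomorphism of $\Sph$ fixing $E$ pointwise, with $K=\lambda^2$. Give $X=\Sph\ssm E$ its hyperbolic metric. Every simple closed geodesic intersects its image essentially. By (Q1) and the collar lemma, the systole of $X$ is bounded below.

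\begin{lemma}\label{lem:displacement}
If $X$ has injectivity radius at least $\varepsilon$ at $x$, then $d_X(x,f(x))$ is bounded in terms of $K$ and $\varepsilon$.
\end{lemma}

\begin{proof}
Suppose the distance tends to infinity along a sequence $(E_n,f_n,x_n)$. For this proof only, normalize by M\"obius maps so that $x_n=\infty$ and $E_n$ has Euclidean diameter one and contains $0$ and $1$.

If $E_n$ lies in the $\delta$-neighborhood of $\{0,1\}$ for small $\delta$, then the circle $\{\operatorname{Re}z=\frac12\}\cup\{\infty\}$ is the core of an annulus of large modulus in $X_n=\Sph\ssm E_n$. It is then a short nontrivial loop through $x_n$. So for some $\delta=\delta(\varepsilon)$, each $E_n$ has a third point at distance at least $\delta$ from $0$ and $1$. By compactness of normalized quasiconformal maps \cite{lv}, we may assume that $f_n$ converges uniformly to a quasiconformal homeomorphism $f_*$, and that $E_n$ has a Hausdorff limit $E_*$. The map $f_*$ fixes $E_*$ pointwise.

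Let $U$ be the component of $\Sph\ssm E_*$ containing $\infty$. As in \cite{bk}, we have $f_*(U)=U$. Otherwise the continuous map equal to $f_*$ on $U$ and to the identity elsewhere would miss $U$, and so have degree zero, whereas a point of $f_*(U)$ would have exactly two preimages, both of local degree one.

Choose a domain $V$ with closure in $U$ that contains $\infty$ and $f_*(\infty)$. For large $n$ we have $V\subset X_n$. By the Schwarz--Pick lemma, $d_{X_n}(\infty,f_n(\infty))\leq d_V(\infty,f_n(\infty))$, which stays bounded. This is a contradiction.
\end{proof}

Remove from $X$ the cusp neighborhoods bounded by horocycles of length one. The rest has bounded geometry, so it has a triangulation whose triangles are uniformly bi-Lipschitz to an equilateral one. Cone each boundary circle to its puncture, and call the cells dual to the resulting triangulation of $\Sph$ \emph{tiles}.

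Each tile is a closed disk with boundedly many edges, and three tiles meet at each vertex. In particular, unions of tiles are subsurfaces. Each $p\in E$ lies in the interior of its own tile $t_p$. The edges have bounded length, and the injectivity radius is bounded below along them. Distance between tiles is measured in the adjacency graph, and $B_k(t)$ is the union of the tiles at distance at most $k$ from $t$. A hyperbolic ball of bounded radius centered on an edge meets boundedly many tiles.

For each vertex $x$ of the tiling, choose a shortest path $\sigma_x$ in $X$ from $x$ to $f(x)$. For an edge $e$ from $x$ to $y$, let $\omega_e$ be the loop formed by $e$, $\sigma_y$, $f(e)$ and $\sigma_x$. By Lemma \ref{lem:displacement} and (Q2), there is a bounded integer $r$ such that
\begin{equation}\label{eq:loops}
\omega_e\subset B_r(t)\quad\text{for every edge $e$ of every tile $t$.}
\end{equation}
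Put $s=6r+4$. Call $F\subset E$ \emph{inseparable} if, for every tile $t$, some component of $\Sph\ssm B_s(t)$ contains all but at most one point of $F$.

\begin{lemma}\label{lem:trivial}
If $F$ is inseparable, then $\pi_F(f)=1$.
\end{lemma}

\begin{proof}
We may assume $|F|\geq4$. Let $A$ be a connected union of tiles contained in some $B_s(t)$. Exactly one component $O_A$ of $\Sph\ssm A$ contains at least $|F|-1$ points of $F$. Its complement $\widehat A$ is a disk containing at most one point of $F$, and it increases with $A$.

If two such sets $A$ and $A'$ are disjoint, then $\widehat A$ and $\widehat{A'}$ are disjoint or strictly nested. Indeed, they are disjoint if $A'\subset O_A$ and $A\subset O_{A'}$. If, say, $A'\not\subset O_A$, then $A\cup O_A$ is connected and misses $A'$, so it lies in $O_{A'}$.

For $p\in F$, call a tile $t$ \emph{$p$-bad} if $p\in\widehat{B_r(t)}$. For example, $t_p$ is $p$-bad. Choose a $p$-bad tile $t^p$ for which $\widehat{B_r(t^p)}$ is maximal under inclusion, and put $\Delta_p=\widehat{B_{2r+1}(t^p)}$. If $t$ is $p$-bad, then $B_r(t)$ either meets $B_r(t^p)$ or, by maximality, lies in $\widehat{B_r(t^p)}$. In both cases $t\subset\Delta_p$.

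The disks $\Delta_p$ are pairwise disjoint. If $B_{2r+1}(t^p)$ met $B_{2r+1}(t^q)$ for $p\neq q$, both would lie in $B_s(t^p)$, and $\widehat{B_s(t^p)}$ would contain $p$ and $q$. So $\Delta_p$ and $\Delta_q$ are disjoint or nested, and they cannot be nested because each contains only one point of $F$.

Consequently, every loop in $\Sph\ssm F$ is homotopic to a loop $\gamma$ made of edges of tiles that are not bad for any $p$. For each such edge $e$, the loop $\omega_e$ lies in a disk missing $F$, by \eqref{eq:loops}. So $f(\gamma)$ is freely homotopic to $\gamma$ in $\Sph\ssm F$. A pure mapping class of a punctured sphere that fixes every curve is trivial.
\end{proof}

\begin{prop}\label{prop:family}
There is a nested family satisfying the hypotheses of Proposition \ref{prop:comb} with $m$ bounded.
\end{prop}

\begin{proof}
Let $h(t)$ be the distance from $t$ to $t_\infty$. For $k\geq1$, a \emph{cap of level $k$} is a component of the union of the tiles with $h\geq k$. Caps are disks, because the tiles with $h<k$ form a connected set. The \emph{rim} of a cap consists of its tiles that meet its boundary; these have $h=k$. A cap is \emph{narrow} if its rim lies in some $B_{3s+2}(t)$.

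Let $\D_0$ consist of the narrow caps that meet $E$ and the tiles $t_p$ with $p\neq\infty$. Any two of these disks are nested or have disjoint interiors, and each has boundedly many boundary edges. The largest is the cap of level one. We use the following property.

\smallskip
$(*)$ \emph{Suppose $p\in E\ssm\{\infty\}$ and $\infty$ do not lie in a common component of $\Sph\ssm B_s(t)$. Then $p$ lies in some $D(p)\in\D_0$ that has a tile within distance $3s+2$ of $t$, and that is either $t_p$ or disjoint from $B_s(t)$.}
\smallskip

To see this, put $k=h(t)+s+2$. Suppose that $h(t')\leq k$ and that every chain of tiles from $t'$ to $t_\infty$ uses a tile of $B_s(t)$. A shortest such chain reaches $B_s(t)$ within $2s+2$ steps, so $t'$ is within $3s+2$ of $t$. If $h(t_p)<k$, this applies to $t'=t_p$. Otherwise $p$ lies in a cap of level $k$. This cap is disjoint from $B_s(t)$, so the observation applies to every tile of its rim. Hence the cap is narrow, which proves $(*)$.

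For each $D\in\D_0$ with children, \emph{select} a maximal set of children whose pairwise distances, as sets of tiles, exceed $6s+4$. Choose markers from the smallest disks upwards, so that $p_D$ is the marker of a selected child. Let $F_D$ consist of $\infty$ and the markers of the selected children.

We claim that $\pi_{F_D}(f)=1$. By Lemma \ref{lem:trivial}, it suffices to show that $F_D$ is inseparable when $|F_D|\geq4$. Fix a tile $t$ and consider the points $p\in F_D\ssm\{\infty\}$ to which $(*)$ applies. If some $D(p)$ contains $D$, then all of $F_D\ssm\{\infty\}$ lies in one component of $\Sph\ssm B_s(t)$. Otherwise each $D(p)$ lies in the selected child containing $p$, so this child is within $3s+2$ of $t$. By the selection there is at most one such $p$, and all other points of $F_D$ lie in the component of $\infty$. This proves the claim.

It remains to absorb the children of $D$ that were not selected. Form the graph whose vertices are the children of $D$ and the remaining tiles of $D$, with one edge for each edge of the tiling between two of them. It has bounded valence. Every child is at bounded distance in this graph from a selected one: it is joined to one by a chain of length at most $6s+4$, and any excursion of the chain out of $D$ can be rerouted along the rim. Breadth-first search from the selected children therefore gives disjoint trees of bounded size, each rooted at a selected child, which together contain all children.

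Grow each tree from its root one vertex at a time. Whenever a child is added, record the disk obtained by gluing the vertices reached so far along the edges of the tree. Give this disk the marker of the root. Add the recorded disks, for all $D$, to $\D_0$, and shrink all disks slightly to make their boundaries disjoint while keeping them nested. Among disks containing the same punctures, keep only the smallest. The result is a nested family $\D$.

A recorded disk has two children, so condition (1) of Proposition \ref{prop:comb} holds for it trivially. A disk of $\D_0$ with children now has $P_D=F_D$, so (1) holds by the claim. Each boundary curve is homotopic to a loop of boundedly many edges and so has bounded length. The non-peripheral ones therefore have disjoint collars of width bounded below. By (Q1) their images under $f^{\pm1}$ also have bounded length, which gives (2).
\end{proof}

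\begin{proof}[Proof of Theorem \ref{thm:braids}]
Propositions \ref{prop:comb} and \ref{prop:family} give a bound $N_0(\lambda)$ for pseudo-Anosov classes. A general pure class $f$ fixes each curve of its canonical reduction system, because the image of such a curve is disjoint from it. It also preserves both sides of each curve. On every complementary piece, viewed as a punctured sphere, $f$ therefore induces a pure class, which is trivial or pseudo-Anosov. Factor each of these into at most $N_0(\lambda)$ multitwists and combine the factorizations as in \eqref{eq:sup}. The result differs from $f$ by a multitwist about the reduction system, so $\|f\|\leq N_0(\lambda)+1$.
\end{proof}

\section{Proof of Theorem \ref{thm:local}}

Write $S=\Sph\ssm\mathcal{E}$ with $\mathcal{E}$ compact and totally disconnected. Pure homeomorphisms of $S$ extend to $\Sph$ by the identity on $\mathcal{E}$. A compact connected subsurface $Y\subset S$ is \emph{full} if each of its complementary disks in $\Sph$ meets $\mathcal{E}$. In that case choose a set $F(Y)$ consisting of one end in each complementary disk.

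The mapping class group of $Y$ surjects onto $\pmcg(\Sph\ssm F(Y))$, with kernel generated by boundary twists, and multitwists lift to multitwists. So if a pure homeomorphism $h$ of $S$ fixes $\partial Y$ pointwise, then
\begin{equation}\label{eq:piece}
\big\|h|_Y\big\|_Y\leq\|\pi_{F(Y)}(h)\|+1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Given $F$, choose a full subsurface separating its points from each other. All but finitely many annuli of a multitwist miss this subsurface. So $\pi_F$ maps multitwists to multitwists, which gives the first inequality.

Suppose $n=\sup_F\|\pi_F(f)\|$ is finite. Exhaust $S$ by full subsurfaces $Y_j$, each with at least three boundary components, so that $Y_j\cup f^{\pm1}(Y_j)\subset\operatorname{int}Y_{j+1}$. The complementary disks of $Y_j$ form a system of disjoint disks around the points of $F(Y_j)$, and so do their images under $f$. Both systems miss $f(Y_{j-1})$. We can therefore isotope $f$ in the sphere, relative to $F(Y_j)\cup Y_{j-1}$, to a homeomorphism $g_j$ supported in $Y_j$. It agrees with $f$ on $Y_{j-1}$, and $\|g_j\|\leq n+1$ by \eqref{eq:piece}.

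For $k\geq1$, the map $w_k=g_{5k}^{-1}g_{5k+3}$ is supported in $Y_{5k+3}\ssm\operatorname{int}Y_{5k-1}$, agrees with $f$ on $\partial Y_{5k+2}$, and has length at most $2n+2$. These regions are disjoint and their components are full. By \eqref{eq:piece} and \eqref{eq:sup}, the product $w=\prod_kw_k$ has length at most $2n+3$.

The map $w^{-1}f$ is the identity on all the $\partial Y_{5k+2}$, which cut $S$ into full subsurfaces. Its images under the maps $\pi_F$ have length at most $3n+3$. Using \eqref{eq:piece} and \eqref{eq:sup} again, we get $\|w^{-1}f\|\leq3n+4$. Hence $\|f\|\leq5n+7$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Theorems \ref{thm:braids} and \ref{thm:local} combine into a planar counterpart of Proposition \ref{prop:bilip}.

\begin{prop}\label{prop:planar}
Let $S$ be a planar surface with a Riemannian metric, and let $f$ be a pure $\Lambda$-bi-Lipschitz diffeomorphism of $S$. Then $\|f\|\leq5N(\Lambda)+7$.
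\end{prop}

\begin{proof}
Let $F$ be a finite set of ends, and let $\alpha,\beta$ be curves on $\Sph\ssm F$, represented smoothly in $S$. The curve $f^k(\alpha)$ has length $O(\Lambda^k)$. It must cross a fixed annular neighborhood of $\beta$ in $S$ at least $i(\pi_F(f)^k(\alpha),\beta)$ times. So these intersection numbers are $O(\Lambda^k)$, and $\pi_F(f)$ has stretch factor at most $\Lambda$. Now apply Theorem \ref{thm:braids} and, if $S$ has infinite type, Theorem \ref{thm:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every multitwist $\prod_k\tau_{\gamma_k}^{n_k}$ lies in $\ccmcg{S}$ and is quasiconformal (compare \cite[Proposition 7.3]{bc}). Indeed, choose a complex structure in which the $\gamma_k$ are the cores of disjoint cylinders of modulus $|n_k|$. The affine twists in these cylinders all have the same dilatation.

Conversely, let $f\in\ccmcg{S}$ be quasiconformal. By (Q3) it is represented by a diffeomorphism that is bi-Lipschitz for a complete metric. The nonplanar ends form a closed set of isolated points, so there are finitely many. We can therefore choose a compact connected subsurface $Y$ such that each of the finitely many components $U$ of $S\ssm\operatorname{int}Y$ has a single boundary curve, and is either planar or one-ended of infinite genus.

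Since $f\in\ccmcg{S}$, there is a compactly supported diffeomorphism $g$ such that $\psi=gf$ is the identity near $Y$. The map $g$ is a finite product of Dehn twists, and $\psi$ is still bi-Lipschitz. It remains to show that each restriction $\psi|_U$ is a finite product of multitwists.

Cap off $U$ with a disk $\Delta$, extend the metric smoothly over $\Delta$, and extend $\psi|_U$ by the identity. The capped surface is planar or is the Loch Ness monster. By Proposition \ref{prop:planar} or \ref{prop:bilip}, the extension is isotopic to a finite product of multitwists. After an isotopy, the annuli of each of these multitwists miss $\Delta$, so they define multitwists of $U$. Their product differs from $\psi|_U$ by a class that becomes trivial after capping. By the Birman exact sequence (see \cite[Appendix]{domat} for infinite type), such a class is obtained by pushing $\Delta$ along a loop and twisting about $\partial\Delta$. It is thus compactly supported, and so is a finite product of Dehn twists.
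\end{proof}

\end{document}
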